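\documentclass[10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}

\newcommand{\C}{\mathbf{C}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Sym}{Sym}
\renewcommand{\theenumi}{\roman{enumi}}

\begin{document}

\title{Stability for products, finite extensions and metabelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A group is stable if its approximate actions, or approximate unitary representations, are close to exact ones. We construct a two-generated permutation stable group $H$ such that $G\times H$ is not flexibly permutation stable for any non-trivial sofic group $G$. The case $G=\Z/2\Z$ answers a question of de la Salle. We also show that neither permutation stability nor Hilbert-Schmidt stability passes to subgroups or to overgroups of finite index. Finally, we construct a finitely generated metabelian group that is stable in neither sense. It comes from a game, built out of linearity tests, that has a perfect strategy but no nearly perfect periodic one. The same game gives an expansive algebraic action of $\Z^4$ whose periodic measures are not dense.
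\end{abstract}
\maketitle

De la Salle proved in \cite[Theorem 0.1]{dlS} that Hilbert-Schmidt stability, flexible or not, is preserved by direct products as soon as one factor has property (T). He asked \cite[Question 4.10]{dlS} whether the same holds for permutation stability when one factor has property ($\tau$). Our first result says that it does not. In fact, one stable group loses its stability upon multiplication by any group that has a non-trivial approximate action. The definitions are recalled in \S\ref{sub:notation}.

\begin{theorem}\label{thm:product}
There is a two-generated solvable group $H$ such that
\begin{enumerate}
\item $H$ is permutation stable;
\item if $G$ is a countable group with a non-trivial sofic quotient, then $G\times H$ is not flexibly permutation stable;
\item $H$ is not flexibly Hilbert-Schmidt stable.
\end{enumerate}
\end{theorem}

Finite groups have property ($\tau$) and are permutation stable \cite{GR}, so $G=\Z/2\Z$ settles both the strict and the flexible form of the question. The hypothesis in (ii) cannot be weakened: if it fails, every asymptotic action of $G$ is asymptotically trivial and $G\times H$ is stable. The first unstable products of permutation stable groups were found by Ioana \cite{Ioana}. They have one factor with a non-abelian free quotient and one factor without property ($\tau$). Eckhardt and Shulman \cite{ES} found a finitely generated amenable group that is Hilbert-Schmidt stable but not permutation stable; (i) and (iii) give the opposite separation.

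By de la Salle's theorem, a finite direct factor is harmless for Hilbert-Schmidt stability. Other finite extensions are not.

\begin{theorem}\label{thm:index}
There is a two-generated solvable group that is both permutation stable and Hilbert-Schmidt stable, and that has a subgroup of index $2$ and an overgroup of index $4$ which are flexibly stable in neither sense.
\end{theorem}

These groups have derived length $3$. For finitely generated metabelian groups, the stability problem was raised by Levit and Lubotzky \cite{LL} for permutations and by Levit and Vigdorovich \cite{LV} for the Hilbert-Schmidt norm. Both papers treat the lamplighter groups, and \cite{LV} ties the general case to a question in dynamics: for an action of $\Z^d$ by automorphisms of a compact abelian group, with the descending chain condition, is every invariant probability measure a limit of finitely supported ones? All three answers are negative.

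\begin{theorem}\label{thm:metabelian}
There is an action of $\Z^4$ on a set $X$, with finitely many orbits, such that
\begin{enumerate}
\item some invariant probability measure on $(\Z/2\Z)^X$ is not a weak-* limit of finitely supported invariant probability measures;
\item the finitely generated metabelian group $\big(\bigoplus_X\Z/2\Z\big)\rtimes\Z^4$ is neither flexibly permutation stable nor flexibly Hilbert-Schmidt stable.
\end{enumerate}
\end{theorem}

This conflicts with the broadest reading of the main result of \cite{LL}, see \S\ref{sub:comment}.

Let us say where the ingredients come from. Stability is proved through the criteria of Becker, Lubotzky and Thom \cite{BLT} and of Hadwin and Shulman \cite{HS}, by restricting an invariant object to a long window and repeating it, as in \cite{LL,LV}. The groups in the first two theorems are built from central extensions in the manner of P.~Hall \cite{Hall}. The closest earlier examples are Eckhardt's residually finite nilpotent-by-cyclic groups that are not Hilbert-Schmidt stable \cite{Eckhardt}, which also exploit a shortage of periodic measures. What is new here is that the shortage is tuned: windows can only be repeated with a twist, which subgroups of $H$ do not detect and subgroups of $G\times H$ do. The third theorem has a different source. Linearity tests \cite{BLR} force the frequency of a good periodic configuration to solve a quadratic equation exactly, and this equation has no rational root. The idea of separating finite from invariant strategies by a test is that of \cite{BCLV}.

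Section~\ref{sec:prelim} collects the preliminaries. Theorem~\ref{thm:product} is proved in Section~\ref{sec:main} and Theorem~\ref{thm:index} in Section~\ref{sec:index}. Section~\ref{sec:game}, which only needs the preliminaries, contains the proof of Theorem~\ref{thm:metabelian}. In Section~\ref{sec:tau} we observe that the spectral gap argument of \cite{dlS} does work for permutations when both factors have property ($\tau$).

\section{Preliminaries}\label{sec:prelim}

\subsection{Stability notation}\label{sub:notation}
We write $\dist$ for the normalized Hamming distance between two self-maps of a finite set, $\tr$ for the normalized trace of a matrix, and $\|y\|_2=\tr(y^*y)^{1/2}$. Groups are countable and representations are unitary.

An \emph{asymptotic action} of $\Gamma$ is a sequence of maps $\varphi_n:\Gamma\to\Sym(X_n)$, with $X_n$ finite, such that $\dist(\varphi_n(gh),\varphi_n(g)\varphi_n(h))\to0$ for all $g,h$. The group is \emph{flexibly permutation stable} if for each such sequence there are actions $\pi_n$ on sets $Y_n\supset X_n$ with $|Y_n|/|X_n|\to1$ such that, for every $g$, $\pi_n(g)$ and $\varphi_n(g)$ agree at all but $o(|X_n|)$ points. It is \emph{permutation stable} if one can take $Y_n=X_n$.

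\emph{Asymptotic representations} $\varphi_n:\Gamma\to\cU(k_n)$ are defined in the same way with $\|\cdot\|_2$. The group is \emph{flexibly Hilbert-Schmidt stable} if for each of them there are representations $\pi_n$ of dimension $k'_n$, with $k_n'/k_n\to1$, and isometries $w_n$ such that $\|\varphi_n(g)-w_n^*\pi_n(g)w_n\|_2\to0$ for every $g$. It is \emph{Hilbert-Schmidt stable} if one can take $k_n'=k_n$. In both cases
\begin{equation}\label{eq:traces}
\tr\pi_n(g)-\tr\varphi_n(g)\to0\quad\text{for every }g\in\Gamma.
\end{equation}

\subsection{Reminders on amenable groups}
If $\Gamma$ acts on a non-empty set $\Omega$ through an amenable quotient, there are finite non-empty sets $X_n\subset\Omega$ with $|gX_n\setminus X_n|=o(|X_n|)$ for every $g$. Extending each bijection $g:X_n\cap g^{-1}X_n\to gX_n\cap X_n$ to a permutation of $X_n$ gives an asymptotic action. We call it a \emph{F\o lner approximation} of $\Omega$.

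An \emph{invariant random subgroup} (IRS) of $\Gamma$ is a conjugation invariant probability measure on the compact space of its subgroups. It is \emph{co-sofic} if it is a weak-* limit of IRSs carried by subgroups of finite index. A \emph{trace} on $\Gamma$ is a positive definite class function with value $1$ at the identity. We call it \emph{approximable} if it is a pointwise limit of normalized traces of finite-dimensional representations. Co-sofic IRSs and approximable traces form closed convex sets, and both properties are preserved by pulling back from a quotient.

\begin{theorem}\label{thm:criteria}
Let $\Gamma$ be a finitely generated amenable group.
\begin{enumerate}
\item \cite{BLT} $\Gamma$ is permutation stable if and only if all its IRSs are co-sofic.
\item \cite{HS} $\Gamma$ is Hilbert-Schmidt stable if and only if all its traces are approximable.
\item \cite{BLT,LV} If $\Gamma$ is virtually nilpotent, it is stable in both senses.
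\end{enumerate}
\end{theorem}

\subsection{Linearity tests}
This subsection is only used in Section~\ref{sec:game}. Let $\T=\R/\Z$, and write $\|\theta\|$ for the distance from $\theta$ to $0$ in $\T$. A function $\ell:\Z/N\Z\to\T$ is \emph{affine of slope} $\xi$ if $\ell(a)=\xi a+\theta$, where $\xi,\theta\in\T$ and $N\xi=0$. Expectations and probabilities refer to independent uniform variables in $\Z/N\Z$. The following facts are standard variations on \cite{BLR}.

\begin{lemma}\label{lem:BLR}
Let $f_1,f_2,f_3:\Z/N\Z\to\T$.
\begin{enumerate}
\item If $\E\|f_1(a)+f_2(b)-f_3(a+b)\|\leq\varepsilon$, there are affine functions $\ell_1,\ell_2,\ell_3$ of the same slope such that $\E\|f_i-\ell_i\|\leq2\sqrt\varepsilon$.
\item An affine function $\ell$ of non-zero slope satisfies $\E\|\ell\|\geq\frac1{2\pi}$.
\item If the events $f_1(a)+f_2(b)=f_3(a+b)$ and $\|f_1(a)\|<\frac18$ both have probability $>\frac9{10}$, then $f_1(a+1)=f_1(a)$ with probability $>\frac45$.
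\end{enumerate}
\end{lemma}
\begin{proof}
Recall that $4\|\theta\|\leq|\exp(2\pi\mathrm{i}\theta)-1|\leq2\pi\|\theta\|$. This gives (ii), because $\exp(2\pi\mathrm{i}\ell)$ has mean zero.

For (i), put $F_i=\exp(2\pi\mathrm{i}f_i)$. By H\"older's inequality and Parseval's identity,
\[1-2\pi\varepsilon\leq\big|\E F_1(a)F_2(b)\overline{F_3(a+b)}\big|\leq\sum_\xi|\hat F_1\hat F_2\hat F_3|(\xi)\leq\max_\xi|\hat F_1\hat F_2\hat F_3|(\xi)^{1/3}.\]
So there is $\xi$ with $|\hat F_i(\xi)|\geq1-6\pi\varepsilon$ for all $i$. For suitable $\ell_i$ of slope $\xi$ we then have $\E|F_i-\exp(2\pi\mathrm{i}\ell_i)|^2\leq12\pi\varepsilon$, and (i) follows.

For (iii), fix $h$. Using the relation at $(a,y-a)$ and at $(a+h,y-a)$, we get $f_1(a+h)-f_1(a)=f_3(y+h)-f_3(y)$ with probability $>\frac45$. Fixing a suitable $y$, we find $\gamma(h)\in\T$ such that $f_1(a+h)-f_1(a)=\gamma(h)$ with probability $>\frac45$. Three events of probability $>\frac45$ intersect, so $\gamma$ is a homomorphism. The second hypothesis gives $\|\gamma(h)\|<\frac14$ for every $h$. No non-trivial subgroup of $\T$ lies in this arc, so $\gamma=0$.
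\end{proof}

\section{The main construction}\label{sec:main}

We construct two groups at once. The construction depends on a polynomial $f\in\Z[s]$ and an integer $m$, which are
\[f=s^2-s+1,\ m=6\quad\text{(twisted case)},\qquad f=s-1,\ m=1\quad\text{(untwisted case)}.\]
In both cases $f$ is monic and divides $s^m-1$ and $f(s^7)$. The twisted case gives Theorem~\ref{thm:product}, and the untwisted case gives Theorem~\ref{thm:index}.

\subsection{A module with few finite quotients}
Let $R=\Z[x^{\pm1}]$. For a prime $p$, call a polynomial in $\F_p[x]$ \emph{admissible} if it is coprime to $f(x^{7^i})$ for every $i\geq0$. Let $A_p\subset\F_p(x)$ be the ring of fractions with admissible denominator, and $e_p$ its unit. It contains $\F_p[x^{\pm1}]$. Consider the $R$-module
\[A=\bigoplus_pA_p.\]

\begin{lemma}\label{lem:finite_quotients}
Every finite quotient of the $R$-module $A_p$ is annihilated by $f(x^M)$ for some $M$ of the form $7^ip^j$.
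\end{lemma}
\begin{proof}
The kernel contains $hA_p$ for some non-zero $h\in\F_p[x]$. Admissible factors of $h$ are units of $A_p$ and can be removed. Then $h$ divides $f(x^{7^i})^{p^j}=f(x^{7^ip^j})$ for large $i$ and $j$.
\end{proof}

We now choose generators of $A$. Let $\Pi_k$ be the set of the first $k$ primes, let $b_{p,k}\in\F_p[x]$ be the product of all monic admissible polynomials of degree $\leq k$, and put $g_k=\sum_{p\in\Pi_k}b_{p,k}^{-1}e_p$. The modules
\[Rg_k=\bigoplus_{p\in\Pi_k}b_{p,k}^{-1}\F_p[x^{\pm1}]\]
increase to $A$. Given powers of seven $1=n_0<n_1<\cdots$, define
\[I_k=\bigoplus_{p\in\Pi_k}f(x^{n_k})A_p\oplus\bigoplus_{p\notin\Pi_k}A_p,\qquad W_k=\sum_{0\leq i<n_k}\Z x^ig_k.\]
The $I_k$ are decreasing submodules of finite index, and the $W_k$ are finite subgroups. For $n=n_k$, the ring $A_p/f(x^n)A_p=\F_p[x]/(f(x^n))$ has the basis $(x^i)_{0\leq i<n\deg f}$, and $b_{p,k}$ is invertible in it. Therefore
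\begin{equation}\label{eq:decomposition}
A=I_k\oplus\bigoplus_{0\leq j<\deg f}x^{jn_k}W_k.
\end{equation}
Modulo $I_k$, every power of $x^{n_k}$ acts as an integer combination of the $x^{jn_k}$ with $0\le j<\deg f$. So \eqref{eq:decomposition} implies
\begin{equation}\label{eq:twist_invisible}
\Big(I_k+\sum_{j\geq0}x^{jn_k}V\Big)\cap W_k=V\qquad\text{for every subgroup }V\subset W_k.
\end{equation}
This is the reason why subgroups will not see the twist.

We fix $n_k$ by induction on $k\geq1$, together with $a_k\in A$ and integers $d_k,r_k$.
\begin{itemize}
\item Put $d_k=mn_{k-1}$.
\item By \eqref{eq:decomposition}, choose $a_k\in I_{k-1}$ with $a_k-g_k\in Rg_{k-1}$.
\item Choose $r_k\geq d_k$ such that $a_1,\dots,a_k\in\sum_{|i|\leq r_k}\Z x^ig_k$.
\item Choose a power of seven $n_k\geq10kr_k$.
\end{itemize}
The elements $a_1,\dots,a_k$ generate $Rg_k$, so the $a_k$ generate $A$.

\subsection{The group and its virtually nilpotent quotients}
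Let $\mathcal F$ be the free nilpotent group of class $2$ on generators $(u_i)_{i\in\Z}$. Its commutator subgroup is free abelian on the $[u_i,u_j]$, $i<j$. Let $L$ be the quotient of $\mathcal F\times A$ by the central relations
\begin{equation}\label{eq:relations}
[u_i,u_{i+d_l}]=x^ia_l\qquad(i\in\Z,\ l\geq1).
\end{equation}
For $i\neq j$, call $[u_i,u_j]$ \emph{free} if $j-i$ is none of the $\pm d_l$. The relations only express some basis elements of $[\mathcal F,\mathcal F]$ as elements of $A$. So $Z:=[L,L]$ is the direct sum of $A$ and of the free abelian group on the free commutators, one for each unordered pair, and $L/Z\simeq R$. Define
\[H=L\rtimes\langle t\rangle,\qquad tu_it^{-1}=u_{i+1},\qquad tat^{-1}=xa\quad(a\in A),\]
with $t$ of infinite order. This group is solvable and is generated by $u_0$ and $t$. We write $H^{(q)}=L\rtimes\langle t^q\rangle$.

Define $L_k$ in the same way, with generators indexed by $\Z/mn_k\Z$, with $A/I_k$ in place of $A$, and with the relations \eqref{eq:relations} for $l\leq k$ only. This makes sense because $x^{mn_k}$ acts trivially on $A/I_k$. As $d_1<\dots<d_k<n_k/2$, the pairs $\{i,i+d_l\}$ are distinct, so $[L_k,L_k]$ is again the direct sum of $A/I_k$ and of the free abelian group on the remaining (free) commutators. For $l>k$, $d_l$ is a multiple of $mn_k$ and $a_l\in I_k$, so both sides of \eqref{eq:relations} are trivial in $L_k$. We obtain a surjective homomorphism
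\[\rho_k:H\to H_k:=L_k\rtimes\langle t\rangle,\]
whose kernel lies in $L$. The element $t^{mn_k}$ is central in $H_k$, so $H_k$ is virtually nilpotent.

\subsection{Repeating a window}\label{sub:window}
Fix $k$ and drop it from $n_k,r_k,I_k,W_k,\rho_k$. Consider the intervals of integers $T=[0,n)$ and $J=[2r,n-2r)$. The $m$ sets $T+jn$, which we call \emph{tiles}, partition $\Z/mn\Z$. Let $\theta$ be the automorphism of $L_k$ given by conjugation by $t^n$; it satisfies $\theta^m=1$. Define
\begin{itemize}
\item $C\subset L$, the group generated by the free $[u_i,u_j]$ with $i\in J$ and $j\in T$;
\item $P\subset L$, the group generated by $W$, $C$ and the $u_i$ with $i\in J$;
\item $D\subset L_k$, the group generated by the free commutators of two generators that lie in different tiles.
\end{itemize}

\begin{lemma}\label{lem:window}
\begin{enumerate}
\item $P$ is normalized by $u_j$ for every $j\in T$, and $\rho$ is injective on $P$.
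\item For a fixed finite set $F\subset L$, the proportion of $i\in T$ such that $t^iFt^{-i}\subset P$ tends to $1$ as $k\to\infty$.
\item Let $K_0,\dots,K_{m-1}$ be subgroups of $L$ having the same intersection with $W$. Then
\[\widetilde K=D\prod_{j=0}^{m-1}\theta^j\rho(K_j\cap P)\]
is a subgroup of $L_k$, and $\widetilde K\cap\rho(P)=\rho(K_0\cap P)$.
\item Applying $\theta$ to $\widetilde K$ amounts to permuting the $K_j$ cyclically. For $i\in T$, conjugating $\widetilde K$ by $\theta^j\rho(u_i)$ amounts to conjugating $K_j$ by $u_i$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $i\in J$ and $j\in T$ be distinct. If $[u_i,u_j]$ is not free, then $|i-j|=d_l$, and $l\leq k$ because $|i-j|<n\leq d_{k+1}$. The commutator is then $\pm x^{i'}a_l$ with $r\leq i'<n-2r$, which belongs to $W$ by the choice of $r$. So $u_j$ normalizes $P$, and $P\cap Z=W\oplus C$.

For $i\in J$ and $l\leq k$ we have $i\pm d_l\in T$. This has two consequences. First, the generators of $C$ stay free in $L_k$. Together with \eqref{eq:decomposition}, this shows that $\rho$ is injective on $P\cap Z$. It is also injective on $P/(P\cap Z)=\Z^J$, and (i) follows. Second, $\rho(P)$ commutes modulo the central subgroup $D$ with every generator outside the tile $T$. Since $\theta(D)=D$, this proves that $\widetilde K$ is a subgroup, and proves (iv).

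Assertion (ii) holds because each element of $L$ is a word in the $u_i$, and $r/n\to0$.

It remains to compute $\widetilde K\cap\rho(P)$. Let $V=K_j\cap W$, and suppose that
\[\rho(g)=\delta\prod_{j=0}^{m-1}\theta^j\rho(h_j),\qquad g\in P,\quad\delta\in D,\quad h_j\in K_j\cap P.\]
We want $g\in K_0$, and may assume $h_0=1$. In the abelianization of $L_k$, the terms $\rho(g)$ and $\theta^j\rho(h_j)$, $j\geq 1$, are supported in different tiles. So they vanish there, and $g$ and the $h_j$ lie in $W\oplus C$. The subgroups $A/I$, $D$ and $\theta^j\rho(C)$, $0\leq j<m$, are in direct sum. Hence $\delta$ is trivial, $g\in W$ and $h_j\in V$. The equation now reads $g\equiv\sum_jx^{jn}h_j$ modulo $I$, and $g\in V$ by \eqref{eq:twist_invisible}.
\end{proof}

\begin{proposition}\label{prop:Pstable}
In both cases, $H$ is permutation stable.
\end{proposition}
\begin{proof}
By Theorem~\ref{thm:criteria}, it is enough to show that an ergodic IRS $\mu$ is co-sofic. Let $K$ be a random subgroup of law $\mu$. Its image in $H/L=\Z$ is unchanged by conjugation, so it is almost surely equal to $q\Z$ for a fixed $q\geq0$.

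\emph{Suppose that $q=0$.} Draw $V$ according to the law of $K\cap W$. Then draw $K_0,\dots,K_{m-1}$ independently, according to $\mu$ conditioned on $K\cap W=V$. Each $K_j$ has law $\mu$. The joint law is invariant under cyclic permutations and, as $W$ is central in $L$, under conjugation of any one coordinate by an element of $L$. By Lemma~\ref{lem:window}(iv), the law of $\widetilde K$ is invariant under conjugation by $L_k$ and by $t^n$. So if $i$ is uniform in $T$ and independent of the rest, the law of $t^{-i}\widetilde Kt^i$ is an IRS of $H_k$. Its pullback $\mu_k$ to $H$ is co-sofic by Theorem~\ref{thm:criteria}.

Both $\mu_k$ and $\mu$ are carried by subgroups of $L$. Let $F\subset L$ be finite. If $t^iFt^{-i}\subset P$, Lemma~\ref{lem:window}(i) and (iii) give
\[F\cap\rho^{-1}(t^{-i}\widetilde Kt^i)=F\cap t^{-i}K_0t^i,\]
which has the law of $F\cap K$. By Lemma~\ref{lem:window}(ii), $\mu_k\to\mu$.

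\emph{Suppose that $q\geq1$.} The group $K\cap Z$ is normalized by $KL=H^{(q)}$, which has finite index. By ergodicity, it takes finitely many values. The image of $K$ in $H/Z=R\rtimes\Z$ is finitely generated, because it meets $R$ in a $\Z[x^{\pm q}]$-submodule and $R$ is Noetherian over this ring. So $K$ is generated by $K\cap Z$ and finitely many other elements, and takes countably many values. Being ergodic, $\mu$ is then uniform on a finite conjugacy class.

Fix $K$ in this class. Its normalizer $N$ has finite index in $H$, so it is finitely generated. The nilpotent group $N\cap L$ has an image of finite index in $N/K$, so $N/K$ is residually finite. Hence there are decreasing normal subgroups $N_j$ of finite index in $H$ with $\bigcap_jKN_j=K$. Each $KN_j$ is normalized by $N$. The law of $gKN_jg^{-1}$, for $g$ uniform in $H/N$, is an IRS carried by subgroups of finite index, and it converges to $\mu$.
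\end{proof}

\subsection{Consequences of the twist}
In this subsection we are in the twisted case.

\begin{lemma}\label{lem:not_central}
Let $\pi$ be an action of $H$ on a finite set, and $\sigma$ a self-map of this set that commutes with $\pi(t)$. For every prime $p$,
\[\dist(\pi(e_p),1)\leq2\dist(\pi(e_p),\sigma).\]
The same holds for the $\|\cdot\|_2$-distance if $\pi$ is a finite-dimensional representation and $\sigma$ is a matrix commuting with $\pi(t)$.
\end{lemma}
\begin{proof}
In both situations $\pi(A_p)$ is finite; for representations, this is because it is abelian of exponent $p$. Let $M$ be given by Lemma~\ref{lem:finite_quotients}, and put $y_j=\pi(t^{jM}e_pt^{-jM})$. The relation $f(x^M)=0$ says that $y_1=y_0y_2$. So the distance from $y_0$ to $1$ equals the distance from $y_1$ to $y_2$. But all the $y_j$ are at the same distance from $\sigma$.
\end{proof}

On the other hand, $e_p$ becomes central in an infinite quotient. Indeed, the subgroup $(x-1)\F_p[x^{\pm1}]$ of $A_p$ is normal in $H$. Let $\Lambda_p$ be the quotient of $H$ by it. This group is amenable, and the image $z$ of $e_p$ in it is central of order $p$. To couple $z$ with an arbitrary group $G$, we need an elementary fact.

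\begin{lemma}\label{lem:Weyl}
A group $G$ with a non-trivial finite quotient has a subgroup $G_0$ of finite index such that $N_G(G_0)/G_0$ has prime order.
\end{lemma}
\begin{proof}
We may assume that $G$ is finite. Take $G_0$ maximal among the subgroups that differ from their normalizer, and let $E=N_G(G_0)/G_0$. Every non-trivial subgroup of $E$ is its own normalizer. So the conjugates of a subgroup of prime order $p$ contain $(1-\frac1p)|E|\geq\frac12|E|$ non-trivial elements. There is no room for two different primes, so $E$ is a $p$-group. It then has a normal subgroup of order $p$, which must be $E$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:product}]
Part (i) is Proposition~\ref{prop:Pstable}.

For (ii), assume first that $G$ has no non-trivial finite quotient. A sofic approximation of a non-trivial quotient of $G$ is an asymptotic action of $G\times H$ in which some element of $G$ moves almost all points. In every action on a finite set, this element moves none. So $G\times H$ is not flexibly stable.

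Otherwise, take $G_0$ as in Lemma~\ref{lem:Weyl}, let $p$ be the order of $N_G(G_0)/G_0$ and let $w\in N_G(G_0)$ represent a generator. Let $G\times H$ act on
\[\Omega=(G\times\Lambda_p)/S,\qquad S=\{(g,z^{-j})\mid j\in\Z,\ g\in w^jG_0\}.\]
This action factors through an amenable group. Let $\gamma_1,\dots,\gamma_l$ represent $G/N_G(G_0)$, and put $G_i=\gamma_iG_0\gamma_i^{-1}$ and $w_i=\gamma_iw\gamma_i^{-1}$. Every $y\in\Omega$ has the form $(\gamma_i,\lambda)S$. Its stabilizer in $G$ is then $G_i$, and
\begin{equation}\label{eq:local_rule}
e_py=w_iy\neq y.
\end{equation}
Choose a finite set $F\subset G$ such that the sets $F\cap G_i$ are distinct.

Suppose that a F\o lner approximation of $\Omega$ is close to actions of $G\times H$ on finite sets $Y_n$, as in the definition of flexible stability. Define $\sigma_n:Y_n\to Y_n$ by $\sigma_n(y)=w_iy$ if $\{g\in F\mid gy=y\}=F\cap G_i$, and by $\sigma_n(y)=y$ if there is no such $i$. This map is defined from the action of $G$ alone, so it commutes with $H$. By \eqref{eq:local_rule}, on $Y_n$ we have $\dist(e_p,\sigma_n)\to0$ and $\dist(e_p,1)\to1$. This contradicts Lemma~\ref{lem:not_central}.

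For (iii), take a F\o lner approximation of the action of $H$ on $\Lambda_2$. Since $z$ is a central involution acting freely, we may choose the F\o lner sets invariant under $z$ and the permutations commuting with $z$. Restricting the permutation matrices to the functions that are odd under $z$ gives an asymptotic representation in which $e_2$ acts as $-1$. By \eqref{eq:traces}, flexible stability would provide finite-dimensional representations with $\|\pi_n(e_2)+1\|_2\to0$. This contradicts Lemma~\ref{lem:not_central} with $\sigma=-1$.
\end{proof}

\section{Subgroups and overgroups of finite index}\label{sec:index}

In this section we are in the untwisted case.

\subsection{Hilbert-Schmidt stability}

\begin{lemma}\label{lem:fixed_vector}
Let $\pi$ be a representation of a group $\Gamma$ with values in a von Neumann algebra with a faithful normal tracial state $\tau$. Let $B$ be a normal subgroup such that $\pi(B)$ is abelian. If $\tau(\pi(g))\neq0$, some non-zero vector is fixed by $\pi(gbg^{-1}b^{-1})$ for all $b\in B$.
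\end{lemma}
\begin{proof}
The conditional expectation $y$ of $\pi(g)$ onto $\pi(B)''$ is non-zero and satisfies $y\pi(b)=\pi(gbg^{-1})y$. By commutativity, $\pi(gbg^{-1}b^{-1})y=y$.
\end{proof}

\begin{proposition}\label{prop:HSstable}
In the untwisted case, $H$ is Hilbert-Schmidt stable.
\end{proposition}
\begin{proof}
It is enough to show that an extreme trace $\tau$ is approximable.

\emph{Suppose that $\tau$ vanishes outside $L$.} We use the notation of \S\ref{sub:window}. There is only one tile, so by Lemma~\ref{lem:window}(i) the group $\rho(P)$ is normal in $L_k$. Define a function on $H_k$ by $\rho(g)\mapsto\tau(g)$ for $g\in P$, and by $0$ outside $\rho(P)$. It is positive definite, and invariant under conjugation by $L_k$ and by the central element $t^n$. The average of its conjugates by the $t^i$, $i\in T$, is a trace $\tau_k$ on $H_k$, which is approximable by Theorem~\ref{thm:criteria}. By Lemma~\ref{lem:window}(ii), $\tau_k\circ\rho_k\to\tau$.

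\emph{Suppose that $\tau(g)\neq0$ for some $g\in Lt^q$, $q\geq1$.} The GNS representation $\pi$ generates a finite factor $\cM$, whose trace we also denote by $\tau$. We show that $\pi(H)$ is virtually nilpotent, which suffices by Theorem~\ref{thm:criteria}.

By Lemma~\ref{lem:fixed_vector} with $B=Z$, the normal subgroup $(x^q-1)Z$ has a non-zero fixed vector. The projection onto its fixed vectors is central in $\cM$, so this subgroup acts trivially. Thus $\pi(H^{(q)})$ commutes with $\pi(Z)$. The finite group $H/H^{(q)}$ acts on the abelian algebra $\pi(Z)''$ and fixes only the scalars, so this algebra is finite-dimensional. Choose a minimal projection $\mathsf p$ in it with $\tau(\mathsf p\pi(g))\neq0$.

The representation $\sigma=\mathsf p\pi$ of $H^{(q)}$ is scalar on $Z$, so $(\sigma\otimes\bar\sigma)(L)$ is abelian. Let $L'\subset L$ be the preimage of $(x^q-1)R$. By Lemma~\ref{lem:fixed_vector} with $B=L$, the group $L'$ fixes a non-zero vector in $\sigma\otimes\bar\sigma$. In other words $\sigma(L')$ commutes with a non-zero Hilbert-Schmidt operator, so it has a non-zero finite-dimensional invariant subspace. Hence $\cN=\pi(L')''$ has a minimal central projection whose corner is a matrix algebra. Since $L'$ is normal in $H$, the conjugates of this projection under $\pi(H)$ are minimal central projections of $\cN$. They have the same trace, so there are finitely many of them. Their sum is central in $\cM$, so it is $1$. Therefore $\cN$ is finite-dimensional.

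In an irreducible group of unitary matrices that is nilpotent of class at most $2$, every non-scalar element is conjugate to a non-trivial multiple of itself, so it has trace zero. Distinct cosets of the scalars are thus orthogonal, and there are finitely many of them. Applying this to each block of $\cN$, we see that the intersection $\mathcal Z$ of $\pi(L')$ with the center of $\cN$ has finite index in $\pi(L')$. Let $\Gamma_0\subset H^{(q)}$ be a subgroup of finite index that acts trivially on the center of $\cN$ and on $\pi(L')/\mathcal Z$. Since $[\Gamma_0,\Gamma_0]\subset L'$, the group $\pi(\Gamma_0)$ is nilpotent of class at most $3$.
\end{proof}

\subsection{Passing to finite index}

\begin{lemma}\label{lem:obstruction}
Let $\Gamma$ be an amenable group and $K$ a subgroup with finitely many conjugates. Let $g\in K$, and let $g'$ belong to no conjugate of $K$. If $\tr\pi(g)=\tr\pi(g')$ for every finite-dimensional representation $\pi$, then $\Gamma$ is flexibly stable in neither sense.
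\end{lemma}
\begin{proof}
Take a F\o lner approximation of $\Gamma/K$. The stabilizer of a random point of the F\o lner set is asymptotically uniform among the conjugates of $K$. So the proportion of fixed points stays bounded away from $0$ for $g$, and tends to $0$ for $g'$. The two proportions are equal in every finite action, which rules out flexible permutation stability. The associated permutation matrices rule out flexible Hilbert-Schmidt stability by \eqref{eq:traces}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:index}]
The group $H$ is stable in both senses by Propositions~\ref{prop:Pstable} and~\ref{prop:HSstable}. Put $e=e_7$ and $e'=tet^{-1}$. Let $\pi$ be a finite-dimensional representation of $H^{(2)}$. Its kernel meets $A_7$ in an $x^2$-invariant subgroup $B$ of finite index, so $B\cap xB$ is an $R$-submodule of finite index. By Lemma~\ref{lem:finite_quotients}, it contains $(x^M-1)A_7$ for some odd $M$. Hence
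\begin{equation}\label{eq:conjugate}
\pi(e')=\pi(t^{M+1})\pi(e)\pi(t^{M+1})^{-1},\qquad t^{M+1}\in H^{(2)}.
\end{equation}
The subgroup $K=\F_7[x^{\pm2}]$ of $A_7$ is normal in $H^{(2)}$. It contains $e$ and not $e'$. So Lemma~\ref{lem:obstruction} applies to $H^{(2)}$.

For the overgroup, take $\Gamma=(\Z/2\Z)^2\rtimes H$, where $H$ exchanges the two coordinates through $H/H^{(2)}$. The element $c=(1,0)$ commutes with $H^{(2)}$. By \eqref{eq:conjugate}, $ce$ and $ce'$ have the same trace in every finite-dimensional representation of $\Gamma$. The subgroup $\langle c\rangle\times K$ contains $ce$. It has two conjugates, and neither contains $ce'$. So Lemma~\ref{lem:obstruction} applies to $\Gamma$.
\end{proof}

\section{A game with no good periodic strategy}\label{sec:game}

\subsection{The game}
Let $\alpha=\frac{\sqrt5-1}2$ and $\beta=1+\alpha$, so that $\alpha\beta=1$. A \emph{question} is a point $q=(a_1,a_2,b_1,b_2)$ of $\Z^4$, and we put $a_3=a_1+a_2$ and $b_3=b_1+b_2$. A \emph{strategy} consists of fourteen tables
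\[s_1,s_2,s_3,u,v:\Z\to[0,1],\qquad B_{ij}:\Z^2\to[0,1]\quad(1\leq i,j\leq3).\]
Its \emph{loss} on the question $q$ is the sum of the following five terms. Recall that $\|\cdot\|$ is computed modulo $1$, whereas $|\cdot|$ is the usual absolute value.
\begin{align*}
\Delta_1&=\|s_1(a_1)+u(b_1)-v(a_1+b_1)\|,\\
\Delta_2&=\sum_{i=1}^3\|B_{i1}(a_i,b_1)+B_{i2}(a_i,b_2)-B_{i3}(a_i,b_3)\|,\\
\Delta_3&=\|B_{11}(a_1,b_1+1)-B_{11}(a_1,b_1)-\beta s_1(a_1)\|,\\
\Delta_4&=\min_{c\in\{0,1\}}\Big(|s_1(a_1)+s_2(a_2)-s_3(a_3)-c|\\
&\hspace{20mm}+\|B_{11}(a_1,b_1)+B_{21}(a_2,b_1)-B_{31}(a_3,b_1)-c\,u(b_1)\|\Big),\\
\Delta_5&=\min_{c'\in\{0,1\}}\Big(|s_1(a_1)+\alpha-s_1(a_1+1)-c'|\\
&\hspace{20mm}+\|B_{11}(a_1+1,b_1)-B_{11}(a_1,b_1)+c'u(b_1)\|\Big).
\end{align*}

\begin{lemma}\label{lem:perfect}
Some strategy has loss $0$ on every question.
\end{lemma}
\begin{proof}
Write $\{\cdot\}$ for the fractional part, and take
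\[s_i(a)=u(a)=v(a)=\{\alpha a\},\qquad B_{ij}(a,b)=\big\{\beta b\{\alpha a\}\big\}.\]
The first three terms clearly vanish. In the last two, take for $c$ and $c'$ the carries that make the absolute values vanish. Since $u(b)\equiv\beta b$ modulo $1$, we get $\Delta_4=0$. Finally, $B_{11}(a+1,b)-B_{11}(a,b)\equiv\beta b(\alpha-c')\equiv-c'u(b)$, because $\alpha\beta=1$.
\end{proof}

\subsection{Periodic strategies}
A strategy is \emph{$N$-periodic} if every table has period $N$ in each of its variables. Its \emph{average loss} is then the mean of its loss over $q\in(\Z/N\Z)^4$.

\begin{proposition}\label{prop:soundness}
There is $\varepsilon_0>0$ such that, for every $N$, every $N$-periodic strategy has average loss at least $\varepsilon_0$.
\end{proposition}
\begin{proof}
Suppose that there is a sequence of periodic strategies whose average loss tends to $0$. All the objects below, including the period $N$, depend on the term of the sequence, and limits are taken along it. We say that an event is \emph{typical} if its probability tends to $1$, and we write $g\approx h$ if $\E\|g-h\|\to0$.

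\emph{The tables in one variable.} The term $\Delta_4$ gives $s_1(a_1)+s_2(a_2)\approx s_3(a_3)$. By Lemma~\ref{lem:BLR}(i), $s_i\approx\ell_i$ for affine functions $\ell_i$ with a common slope. Represent this slope by a rational number $\tilde\alpha\in[0,1)$. The constant $\ell_1(a_1)+\ell_2(a_2)-\ell_3(a_3)$ tends to $0$, and after adding it to $\ell_3$ we may assume that it vanishes. In the same way, $\Delta_1$ shows that $s_1$ and $u$ are close to affine functions with a common slope. By Lemma~\ref{lem:BLR}(ii) this slope is eventually $\tilde\alpha$, so
\begin{equation}\label{eq:u}
u(b)\approx\tilde\alpha b+\theta
\end{equation}
for some $\theta\in\T$.

The term $\Delta_5$ gives $\tilde\alpha\to\alpha$. In particular the denominator of $\tilde\alpha$ tends to infinity, so the law of $\ell_i(a)$ converges to the Lebesgue measure on $\T$. Put $\sigma_i=\{\ell_i\}\in[0,1)$. If $\|\ell_i(a)\|>\delta$ and $\|s_i(a)-\ell_i(a)\|<\delta$, then $|s_i(a)-\sigma_i(a)|<\delta$. It follows that $\E|s_i-\sigma_i|\to0$. The numbers
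\begin{equation}\label{eq:carries}
c=\sigma_1(a_1)+\sigma_2(a_2)-\sigma_3(a_3),\qquad c'=\sigma_1(a_1)+\tilde\alpha-\sigma_1(a_1+1)
\end{equation}
are integers, so they are typically the minimizers in $\Delta_4$ and $\Delta_5$. They do not depend on $b_1$.

\emph{The tables in two variables.} Apply Lemma~\ref{lem:BLR}(i) to each summand of $\Delta_2$, for each fixed value of $a_i$. By concavity of the square root, we obtain functions $\xi_i,\zeta_i:\Z/N\Z\to\T$ with $N\xi_i=0$ and
\[B_{i1}(a,b)\approx\xi_i(a)b+\zeta_i(a).\]
Substitute this, \eqref{eq:u} and \eqref{eq:carries} in $\Delta_4$ and $\Delta_5$. For fixed $a_1$ and $a_2$, the expressions inside $\|\cdot\|$ become affine functions of $b_1$. Their expected norms tend to $0$, so by Lemma~\ref{lem:BLR}(ii) their slopes typically vanish. That is, the following \emph{exact} equalities in $\T$ are typical:
\begin{equation}\label{eq:exact}
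\xi_1(a_1)+\xi_2(a_2)-\xi_3(a_3)=c\,\tilde\alpha,\qquad\xi_1(a_1+1)-\xi_1(a_1)=-c'\tilde\alpha.
\end{equation}
Moreover, $\Delta_3$ gives $\xi_1\approx\beta\sigma_1$.

\emph{The contradiction.} Put $\tilde\beta=1+\tilde\alpha$ and $\eta_i=\xi_i-\tilde\beta\sigma_i:\Z/N\Z\to\T$. Since $\tilde\beta\to\beta$, we have $\eta_1\approx0$. Since $\tilde\beta\equiv\tilde\alpha$ modulo $1$, \eqref{eq:carries} and \eqref{eq:exact} show that, typically,
\[\eta_1(a_1)+\eta_2(a_2)=\eta_3(a_1+a_2),\qquad\eta_1(a_1+1)-\eta_1(a_1)=-\tilde\alpha\tilde\beta.\]
By the first equality and Lemma~\ref{lem:BLR}(iii), far enough in the sequence we have $\eta_1(a_1+1)=\eta_1(a_1)$ with probability $>\frac45$. The second equality then forces
\[\tilde\alpha(1+\tilde\alpha)\in\Z.\]
A rational root of a monic polynomial with integer coefficients is an integer. So $\tilde\alpha=0$, which contradicts $\tilde\alpha\to\alpha$.
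\end{proof}

\subsection{Translation to measures and groups}

\begin{proof}[Proof of Theorem~\ref{thm:metabelian}]
Let $X_0$ be the disjoint union of the domains of the fourteen tables. Let $q\in\Z^4$ act on the domains of $s_i$, $u$, $v$ and $B_{ij}$ by translation by $a_i$, $b_1$, $a_1+b_1$ and $(a_i,b_j)$ respectively. Each domain is one orbit. We write this action as $x\mapsto x+q$, and put $(q\omega)(x)=\omega(x+q)$ for a function $\omega$. A strategy is a point $\omega\in[0,1]^{X_0}$, and it is periodic if its orbit is finite. Its loss on $q$ is $\Delta(q\omega)$, where $\Delta$ is a continuous function of finitely many coordinates.

Round the strategy of Lemma~\ref{lem:perfect} to multiples of $\frac1k$. For $k$ large, its loss is at most $\varepsilon_0/2$ on every question. Let $X=X_0\times\{1,\dots,k\}$. Averaging the $k$ bits above each point of $X_0$ defines an equivariant map $\{0,1\}^X\to[0,1]^{X_0}$. Let $\Phi$ be its composition with $\Delta$. This function depends on finitely many bits, and there is $\omega\in\{0,1\}^X$ with
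\begin{equation}\label{eq:complete}
\Phi(q\omega)\leq\varepsilon_0/2\quad\text{for every }q\in\Z^4.
\end{equation}
By Proposition~\ref{prop:soundness}, every finitely supported invariant probability measure $\nu$ satisfies
\begin{equation}\label{eq:sound}
\int\Phi\,d\nu\geq\varepsilon_0.
\end{equation}
Let $F_n=\{0,\dots,n-1\}^4$. Any limit point of the measures $\frac1{|F_n|}\sum_{q\in F_n}\delta_{q\omega}$ is invariant and gives $\Phi$ an integral at most $\varepsilon_0/2$. This proves (i).

Let $M=\bigoplus_X\Z/2\Z$, with basis $(\epsilon_x)_{x\in X}$, and let $\Gamma=M\rtimes\Z^4$, where $q\epsilon_xq^{-1}=\epsilon_{x+q}$. For a point $y$ of a $\Gamma$-set, define $\omega_y\in\{0,1\}^X$ by $\omega_y(x)=1$ if and only if $\epsilon_xy\neq y$. We have $\omega_{q^{-1}y}=q\omega_y$. So by \eqref{eq:sound}, the average of $\Phi(\omega_y)$ over any finite $\Gamma$-set is at least $\varepsilon_0$. Now let $\Gamma$ act on $\Z^4\times\Z/2\Z$ by
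\[q'\cdot(q,j)=(q-q',j),\qquad\epsilon_x\cdot(q,j)=(q,j+\omega(x+q)).\]
Here $\omega_{(q,j)}=q\omega$, so $\Phi(\omega_y)\leq\varepsilon_0/2$ at every point by \eqref{eq:complete}. Since $\Phi(\omega_y)$ only involves finitely many $\epsilon_x$, a F\o lner approximation of this action is not close to finite actions. So $\Gamma$ is not flexibly permutation stable.

Finally, identify $\{0,1\}^X$ with the dual group of $M$, and expand $\Phi$ as a finite sum $\sum_{h\in M}\lambda_h(-1)^{\langle h,\cdot\rangle}$. If $\pi$ is a finite-dimensional representation of $\Gamma$, the spectral measure of $\pi|_M$ with respect to $\tr$ is invariant and finitely supported. So $\sum_h\lambda_h\tr\pi(h)\geq\varepsilon_0$ by \eqref{eq:sound}. On $\ell_2(F_n)$, let $\varphi_n(h)$ be the multiplication by $q\mapsto(-1)^{\langle h,q\omega\rangle}$, let $\varphi_n(q')$ be induced by the permutation $q\mapsto q-q'$ modulo $n$, and put $\varphi_n(hq')=\varphi_n(h)\varphi_n(q')$. For two given group elements, multiplicativity only fails at bounded distance from the boundary of $F_n$, so this is an asymptotic representation. By \eqref{eq:complete}, $\sum_h\lambda_h\tr\varphi_n(h)\leq\varepsilon_0/2$. By \eqref{eq:traces}, $\Gamma$ is not flexibly Hilbert-Schmidt stable.
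\end{proof}

\subsection{Final comment}\label{sub:comment}
When $X$ is a single orbit, periodic measures are dense: one restricts a configuration to a large box and repeats it. This method already breaks down for three tables read at $a_1$, $a_2$ and $a_1+a_2$. When $a_1$ and $a_2$ range over $N$ consecutive values, their sum takes $2N-1$ values, and a table of period $N$ can be prescribed at only $N$ of them. The main result of \cite{LL} is announced for all permutational wreath products of finitely generated abelian groups. If this is understood to allow several orbits with unrelated stabilizers, then Theorem~\ref{thm:metabelian} is a counterexample to it. Ordinary wreath products, and in particular the lamplighter groups, are not affected. No result of \cite{LL} is used in this note.

\section{Products of two groups with property ($\tau$)}\label{sec:tau}

Theorem~\ref{thm:product} shows that spectral gap on one side is not enough for permutations. Spectral gap on both sides is enough, by a direct combination of two known results. Recall that a finitely generated group has property ($\tau$) if the uniform measure on a finite symmetric generating set has a spectral gap in all finite quotients, uniformly.

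\begin{proposition}
If $G_1$ and $G_2$ are finitely generated, flexibly permutation stable and have property ($\tau$), then $G_1\times G_2$ is flexibly permutation stable.
\end{proposition}
\begin{proof}
Given an asymptotic action of the product, correct its restriction to each factor, and add fixed points so that the two corrected actions live on the same set $Y_n$. Let $U_n,V_n\subset\Sym(Y_n)$ be their images, and put $\ell(a,b)=\dist(ab,ba)$ on $U_n\times V_n$. This function tends to $0$ on pairs of generators. In terms of permutation matrices, $2\ell(a,b)=\|ab-ba\|_2^2$. By \cite[Theorem 2.1]{dlS}, the mean of this quantity over a product of two finite groups is at most its mean over pairs of generators, divided by the product of the two spectral gaps. So the mean of $\ell$ tends to $0$. As $\ell$ is subadditive in each variable, its maximum is at most four times its mean.

The map $(a,b)\mapsto ab$ on the finite group $U_n\times V_n$ is thus multiplicative up to a uniform error $\varepsilon_n\to0$. By \cite{BC}, such a map is uniformly $O(\varepsilon_n)$-close to an action on a set of size $(1+O(\varepsilon_n))|Y_n|$, with absolute constants.
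\end{proof}

The groups in our three theorems are not finitely presented, so they do not describe finite systems of equations. This leaves the following problem open.

\begin{question}
Is there a finitely presented permutation stable group $H$ such that $\Z/2\Z\times H$ is not permutation stable? Is there a finitely presented metabelian group that is not stable?
\end{question}

\end{document}
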